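\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\into}{\hookrightarrow}

\begin{document}

\title{Local and global hulls of higher depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $X$ be a Noetherian scheme, $Z\subset X$ a closed subset with complement $j:U\into X$ and $F$ a coherent sheaf on $X$. The {\it local hull} $j_*(F|_U)$ is an extension of $F|_U$ that has depth $\geq 2$ along $Z$. Koll\'ar found necessary and sufficient conditions for its coherence \cite[Thm.~2]{Kol}, and also for the coherence of the {\it global hulls}, which are $S_2$ \cite[Thm.~4]{Kol}. This note proves the corresponding criteria with 2 replaced by an arbitrary $n$.

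For this one has to leave $X$. Indeed, if $i\geq 2$ then $\cH^i_Z(G)=R^{i-1}j_*(F|_U)$ for every extension $G$ of $F|_U$. For instance, if $Z$ is the vertex of a cone over an Abelian surface, then no extension of $\cO_U$ has depth 3. We therefore allow $X$ to be blown up, but we insist that $U$ and $F|_U$ stay unchanged.

\begin{defn}\label{model.defn}
All schemes are Noetherian. A {\it $Z$-blow-up} $\pi:Y\to X$ is the blow-up of a closed subscheme whose support is contained in $Z$. On a scheme over $X$, notions that refer to $Z$ are meant for the preimage of $Z$. A composite of $Z$-blow-ups is a $Z$-blow-up \cite[Tag 080B]{SP}. The {\it $Z$-torsion} of a sheaf consists of its sections supported over $Z$. The {\it transform} $F_Y$ is the quotient of $\pi^*F$ by its $Z$-torsion.

A {\it $Z$-model} of $F$ is a pair $(Y,G)$ where $Y\to X$ is a $Z$-blow-up and $G\supset F_Y$ is a coherent sheaf without $Z$-torsion that agrees with $F_Y$ over $U$.

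The zero module has depth $\infty$. A coherent sheaf $G$ is $S_n$ if $\depth_yG\geq\min\{n,\dim G_y\}$ for every $y$, and $S_\infty$ means Cohen--Macaulay (CM). If $u$ is a generization of $y$, we set $\codim(y,u):=\dim\cO_{y,\bar u}$. Then, by \cite[9.3.2]{BS},
$$
\depth_yG\leq \depth_uG+\codim(y,u).
\eqno{(\ref{model.defn}.1)}
$$
\end{defn}

The local criterion needs no assumption on $X$.

\begin{thm}\label{local.thm}
Let $X$ be a Noetherian scheme, $Z\subset X$ a closed subset with complement $j:U\into X$, $F$ a coherent sheaf on $X$ and $n\geq 2$ an integer. These conditions are equivalent.
\begin{enumerate}
\item There is a $Z$-blow-up $\pi:Y\to X$ such that $\depth_yF_Y\geq n$ for every $x\in Z$ and every closed point $y$ of $\pi^{-1}(x)$.
\item There are a proper morphism $\pi:Y\to X$ that is an isomorphism over $U$ and a coherent extension $G$ of $F|_U$ to $Y$ such that $\depth_yG\geq n$ for every $x\in Z$ and every closed point $y$ of $\pi^{-1}(x)$.
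\item $R^ij_*(F|_U)$ is coherent for $0\leq i\leq n-2$.
\item $\depth_u\hat F_x+\dim\bar u\geq n$ for every $x\in Z$ and every $u\in\spec\hat\cO_{x,X}$ lying over $U$.
\end{enumerate}
\end{thm}

If $n=2$ and $F$ has no $Z$-torsion, then (3) says that the local hull is coherent and (4) says that $\hat F_x$ has no 1-dimensional associated primes. This is the criterion of \cite[Thm.~2]{Kol}.

In the global case we ask for an $S_n$ model that changes nothing where $F$ is already $S_n$. The condition on the formal fibers turns out to be $S_{n-1}$.

\begin{thm}\label{global.thm}
Let $X$ be a Noetherian scheme and $2\leq n\leq\infty$. These conditions are equivalent.
\begin{enumerate}
\item For every coherent sheaf $F$, the set $Z:=\{x: F_x\mbox{ is not }S_n\}$ is closed and $F$ has a $Z$-model $(Y,G)$ such that $G$ is $S_n$.
\item For every closed subscheme $W\subset X$, the $S_n$ locus of $W$ is open and there is a blow-up $W'\to W$, whose center is disjoint from this locus, such that $W'$ is $S_n$.
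\item For every integral, closed subscheme $W\subset X$ there are an integral scheme $W'$, proper and birational over $W$, and a coherent, $S_n$ sheaf on $W'$ whose support is $W'$.
\item
\begin{enumerate}
\item Every integral, closed subscheme of $X$ has a dense, open subset that is $S_n$, and
\item the formal fibers of the local rings of $X$ are $S_{n-1}$.
\end{enumerate}
\end{enumerate}
\end{thm}

For $n=2$ the conditions of \cite[Thm.~4]{Kol} imply (3), with $W'=W$. If $X$ is universally catenary, they follow from (4) by Ratliff's theorem \cite[31.7]{Mat}. The purity condition on $\supp F$ that appears in \cite{Kol} is not needed in (1).

Both theorems come from a sharper result, in which no $n$ is fixed. It says that the upper bound (\ref{model.defn}.1) can be attained at every point over $Z$.

\begin{defn}\label{optimal.defn}
Let $G$ be a coherent sheaf on a scheme $Y$ over $X$. We say that $G$ is {\it $Z$-optimal at} $y\in\supp G$ if $y$ has a generization $u$, not lying over $Z$, such that
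$$
\depth_yG=\depth_uG+\codim(y,u).
$$
We call $G$ {\it $Z$-optimal} if this holds at every point of $\supp G$. Such a sheaf has no $Z$-torsion.

Following \cite[Def.~1.2]{Ces}, a scheme is {\it CM-excellent} if it is universally catenary and satisfies (\ref{global.thm}.4) with $n=\infty$. Excellent schemes are CM-excellent.
\end{defn}

\begin{thm}\label{optimal.thm}
Let $X$ be a Noetherian, CM-excellent scheme, $Z\subset X$ a closed subset and $F^1,\dots,F^p$ coherent sheaves on $X$. Then there is a $Z$-blow-up $Y\to X$ such that all the transforms $F^\alpha_Y$ are $Z$-optimal.
\end{thm}

\begin{cor}\label{compact.cor}
Let $U$ be an integral scheme, separated and of finite type over a Noetherian, CM-excellent scheme $S$. Then $U$ is the complement of an effective Cartier divisor $E$ on a proper $S$-scheme $Y$ such that, for every $n$, if $U$ is $S_n$ then so are $Y$ and $E$.
\end{cor}

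Proof. Take an integral Nagata compactification; it is CM-excellent by \cite[Rem.~1.5]{Ces}. Blow up the boundary and apply Theorem \ref{optimal.thm} to the structure sheaf. If $U$ is $S_n$ and $y\in E$, then $\depth_y\cO_Y\geq\min\{n+1,\dim\cO_{y,Y}\}$ by optimality. \qed

\begin{say}[What was known before?]
The equivalence (\ref{local.thm}.3) $\Leftrightarrow$ (\ref{local.thm}.4) follows quickly from the finiteness theorems of Grothendieck \cite[VIII.2.3]{SGA2} and Faltings \cite{Fal81}. The new part of Theorem \ref{local.thm} is the existence of the blow-up.

For $n=\infty$ the equivalence (\ref{global.thm}.2) $\Leftrightarrow$ (\ref{global.thm}.4) is essentially the Macaulayfication theorem of \v{C}esnavi\v{c}ius \cite[Thm.~1.6]{Ces}, which builds on \cite{Fal78, Kaw}. The same paper treats CM sheaves, proves the CM case of Corollary \ref{compact.cor} and constructs finite $S_2$-ifications when (\ref{global.thm}.4.a) holds for $n=2$ and the formal fibers are $S_2$ \cite[Cor.~2.14]{Ces}. Bremer and Sage \cite{BrS} characterize the schemes that have a canonical finite $S_n$-ification. For $3\leq n<\infty$, a Macaulayfication or a resolution is $S_n$, but it alters the points that are $S_n$ and not CM. I know of no earlier proof of Theorem \ref{global.thm} in this range, or of Theorem \ref{optimal.thm}, even for complex varieties.

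The proofs do not use Macaulayfication, so they also give a new proof of it. Several ideas are borrowed. Blow-ups attached to a flag of high multiples of hypersurfaces go back to \cite{Fal78, Kaw}. Taking the boundary as the first hypersurface is from \cite{Ces}, and the reduction to complete local rings follows \cite{Kol, Ces}.

In Section 1 we remove the loci of small depth that lie in $Z$, provided that they are disjoint from the ones coming from $U$. In Section 2 we achieve this disjointness, by blowing up inside $U$ and then contracting back. Section 3 passes from complete local rings to Noetherian schemes.
\end{say}

\section{Blowing up complete intersections}

\begin{say}[Factoring through MCM modules]\label{mcm.say}
Let $R$ be a CM ring. A finite $R$-module $G$ is {\it MCM} if $\depth G_P\geq\dim R_P$ for every prime $P$. For a finite $R$-module $M$, let $\fa(M)\subset R$ be the ideal of those $a$ for which multiplication by $a$ factors as $M\to G\to M$ with $G$ MCM. If $M_P$ is not MCM then $\fa(M)\subset P$. For a quotient $M/IM$, both notions are always taken over the ring $R/I$. For sheaves we use them on the stalks.

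\medskip
{\it Claim \ref{mcm.say}.1.} Let $W$ be a finite dimensional Gorenstein scheme, $D$ an effective Cartier divisor and $M$ a coherent sheaf that is MCM outside $D$. If $k\gg0$ then a local equation of $kD$ is in $\fa(M_y)$ for every $y\in W$.
\medskip

Proof. By the approximation theorem of \cite{AB}, there is an exact sequence $0\to Q\to G\to M_y\to0$ where $G$ is MCM and $Q$ has finite injective dimension. The module $\Ext^1(M_y,Q)$ vanishes at every prime where $M_y$ is MCM, so it is killed by a power $x^k$ of the equation of $D$. Thus $x^k:M_y\to M_y$ lifts to $G$. Being MCM is an open condition, so this factorization extends to a neighborhood of $y$. Finitely many such neighborhoods cover $W$. \qed
\end{say}

\begin{prop}\label{one.blowup.prop}
Let $R$ be a CM local ring, $x_0,\dots,x_s$ a regular sequence in its maximal ideal, $J:=(x_0,\dots,x_s)$ and $M$ a finite $R$-module. Set $M_i:=M/(x_0,\dots,x_{i-1})M$. Assume that
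\begin{itemize}
\item $x_0$ is not a zero divisor on $M$,
\item $x_i\in\fa(M_i)$ for $1\leq i\leq s$ and
\item $M_{s+1}$ is MCM over $R/J$.
\end{itemize}
Let $R'$ be the local ring of the blow-up of $J$ at a point over the closed point, $e$ a generator of $JR'$ and $x'_i:=x_i/e$. For an $R$-module $K$, let $K'$ denote $K\otimes R'$ modulo its $e$-power torsion. Then the following hold.
\begin{enumerate}
\item $R'$ is CM, and $x'_0,\dots,x'_i$ is a regular sequence if it contains no unit. If $M$ is MCM then so is $M'$.
\item If $a\in J\cap\fa(M)$ then $a/e\in\fa(M')$.
\item $x'_0$ is not a zero divisor on $M'$ and $x'_i\in\fa\bigl(M'/(x'_0,\dots,x'_{i-1})M'\bigr)$ for $1\leq i\leq s$.
\item An exact sequence $0\to K\to G\to M\to0$ with $G$ MCM yields an exact sequence $0\to K'\to G^\flat\to M'\to0$ with $G^\flat$ MCM.
\end{enumerate}
\end{prop}

Proof. We work on the extended Rees algebra
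$$
\cR:=R[z,w_0,\dots,w_s]/(x_0-zw_0,\dots,x_s-zw_s),
$$
graded by $\deg z=-1$ and $\deg w_i=1$, and write $K^*:=K\otimes_R\cR$. The defining equations, followed by $z$, locally form a regular sequence. So $\cR$ is CM, $z$ is not a zero divisor and $G^*$ is MCM whenever $G$ is. The quotient $\cR_i:=\cR/(w_0,\dots,w_{i-1})$ is the analogous algebra for the ring $R/(x_0,\dots,x_{i-1})$ and the sequence $x_i,\dots,x_s$. In particular, $w_i=x_i/z$ is not a zero divisor on $\cR_i$.

The ring $\cR[w_l^{-1}]$ is the Laurent polynomial ring in $w_l$ over its degree 0 part, which is the chart $R[J/x_l]$. This proves (1). It also shows that it is enough to prove the graded versions of (2--4) over $\cR$, with $z,w_i$ in place of $e,x'_i$. We do this for
$$
M^+:=M^*/\ker(z)\cong zM^*,
$$
and check at the end that $M^+$ has no $z$-torsion. There is an exact sequence
$$
0\to M^+\stackrel{z}{\longrightarrow}M^*\to M_{s+1}[w_0,\dots,w_s]\to0.
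\eqno{(\ref{one.blowup.prop}.5)}
$$

Let $\beta:G\to M$ be a surjection with $G$ MCM and kernel $K$. Let $G^\flat\subset G^*$ be the preimage of $zM^*$. The quotient $G^*/G^\flat=M_{s+1}[w_0,\dots,w_s]$ is MCM over $\cR/(z)$, hence $G^\flat$ is MCM over $\cR$. The kernel of the surjection $\beta^+:G^\flat\to zM^*\cong M^+$ is the image of $K^*$ in $G^*$, that is, $K^*$ modulo its $z$-power torsion. This is (4).

For (2), write $a=\beta\alpha$ with $\alpha:M\to G$. After adding a free module to $G$ we may assume that $\beta$ is onto. The map $M^*\to G^*$ factors through $M^+$, and its image lies in $G^\flat$ since $a\in z\cR$. Its composite with $\beta^+$ is multiplication by $a/z$.

So far we have used only that $M_{s+1}$ is MCM, so (2) also applies to $M_i$ and $x_i,\dots,x_s$. The $w_i$ form a regular sequence on the last term of (\ref{one.blowup.prop}.5), hence this sequence stays exact modulo $(w_0,\dots,w_{i-1})$. Thus
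$$
M^+/(w_0,\dots,w_{i-1})M^+=M_i^+.
$$
So, for $1\leq i\leq s$, multiplication by $w_i$ on this module factors through a map $\alpha_i:M_i^+\to G_i^\flat$, where $G_i^\flat$ is MCM over $\cR_i$. This is the second part of (3).

Finally we show, by descending induction, that the $z$-power torsion $T_i\subset M_i^+$ is zero. This holds for $M_{s+1}^+=M_{s+1}[z]$. If $T_{i+1}=0$ then every $t\in T_i$ can be written as $t=w_im$. Assume first that $i\geq1$. Neither $z$ nor $w_i$ is a zero divisor on $G_i^\flat$, so $\alpha_i(t)=0$ and then $\alpha_i(m)=0$. Since $w_i$ factors through $\alpha_i$, we get $t=0$. If $i=0$ then $w_0$ is not a zero divisor on $M^+[z^{-1}]=M[z,z^{-1}]$, so $m\in T_0$. Thus $T_0=w_0T_0$. The graded module $T_0$ is finite and killed by a power of $z$, so its degrees are bounded below. Hence $T_0=0$. Therefore $M^+\subset M[z,z^{-1}]$, which also gives the first part of (3). \qed

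\begin{say}[Depth loci]\label{loci.say}
Until the end of Section 2 all schemes are of finite type over a complete Noetherian local ring $A$. By Cohen's theorem we may take $A$ to be regular. For a point $y$ lying over $P\in\spec A$, let $\delta(y)$ be the sum of $\dim A/P$ and the transcendence degree of $k(y)/k(P)$. The dimension formula gives $\codim(y,u)=\delta(u)-\delta(y)$. For a coherent sheaf $F$ on $X$ and an integer $m$, set
$$
d_F(y):=\depth_yF+\delta(y)\quad\mbox{and}\quad\Sigma_m(F):=\{y: d_F(y)\leq m\}.
$$
Then (\ref{model.defn}.1) says that $d_F(y)\leq d_F(u)$ for every generization $u$ of $y$.

Assume that $X$ is closed in an integral CM scheme whose generic point has $\delta=N$. Let $M$ be a $k$th syzygy of $F_y$ in a resolution by MCM modules over the ambient local ring. That ring has dimension $N-\delta(y)$, so
$$
M\mbox{ is not MCM}\quad\Leftrightarrow\quad y\in\Sigma_{N-1-k}(F).
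\eqno{(\ref{loci.say}.1)}
$$
Using local embeddings into regular schemes, we see that $\Sigma_m(F)$ is closed.

Let $\Sigma^Z_m(F)$ denote the closure of $\Sigma_m(F)\setminus Z$. Then $F$ is $Z$-optimal iff $\Sigma_m(F)=\Sigma_m^Z(F)$ for every $m$.
\end{say}

\begin{prop}\label{tower.prop}
Let $X$ be quasi-projective over $A$ and $Z$ the support of an effective Cartier divisor $E$. Let $F^1,\dots,F^p$ be coherent sheaves without $Z$-torsion such that all the sets $\Sigma_m(F^\alpha)\setminus\Sigma_m^Z(F^\alpha)$ are closed. Then there is a $Z$-blow-up on which the transforms of the $F^\alpha$ are $Z$-optimal.
\end{prop}

Proof. Write $\cO_X(E)$ as the difference of two very ample line bundles. They embed $X$ as a closed subscheme of an open subset of some $\p^a_A\times_A\p^b_A$. Let $P$ be the total space of $\cO(1,-1)$ over this open subset and $D_0\subset P$ the zero section. The canonical section of $\cO_X(E)$ gives a closed embedding $X\subset P$ such that $D_0|_X=E$. The scheme $P$ is regular, integral and quasi-projective. Let $N$ be the value of $\delta$ at its generic point.

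Choose locally free resolutions of the $F^\alpha$ on $P$ and let $M$ run through their $k$th syzygy sheaves for $0\leq k<N$. Let $B(M)$ be the set where $M$ is not MCM. By (\ref{loci.say}.1) and our assumption, $B(M)$ is the disjoint union of a closed set $B^v(M)\subset D_0$ and a closed set $B^h(M)$ that has no irreducible component in $D_0$.

We construct effective Cartier divisors $D_0,\dots,D_N$, with local equations $x_i$ and intersections $W_i:=D_0\cap\dots\cap D_i$, such that the following hold for $s=N-1$ and every $M$.
\begin{enumerate}
\item $W_{s+1}=\emptyset$ and $x_0,\dots,x_i$ is a regular sequence along $W_i$ for $i\leq s$.
\item $x_0$ is not a zero divisor on $M$, and $x_i\in\fa(M|_{W_{i-1}})$ at every point of $W_{i-1}$ for $1\leq i\leq s+1$.
\item If $y\in B(M)$ then either $x_0\in\fa(M_y)$, or $y$ has a generization $u\in B(M)$, not over $Z$, such that $x_1,\dots,x_c\in\fa(M_y)$ where $c=\dim\cO_{u,P}$.
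\end{enumerate}

By (\ref{mcm.say}.1), after replacing $D_0$ with a multiple, $x_0\in\fa(M_y)$ for every $y\notin B^h(M)$. Assume that $D_0,\dots,D_{i-1}$ are chosen and that $W_{i-1}$ is a local complete intersection of codimension $i$, possibly empty. Let $C_i$ be the union, over all $M$, of the set where $M|_{W_{i-1}}$ is not MCM and of the components of $B^h(M)$ of codimension $\geq i$ in $P$. The generic points of $W_{i-1}$ have codimension $i$ and lie in $D_0$, so none of them is in $C_i$. Using a power of an ample line bundle, we find a divisor $D_i\supset C_i$ that avoids them. Using (\ref{mcm.say}.1) again, we replace $D_i$ with a multiple such that (2) holds for $i$, and such that $x_i\in\fa(M_y)$ unless $y$ lies on $B^v(M)$ or on a component of $B^h(M)$ of codimension $<i$. At the end $W_N=\emptyset$ for dimension reasons. For $y\in B^h(M)$, condition (3) holds if we take for $u$ the generic point of a component of $B^h(M)$ through $y$ of smallest codimension.

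Next assume that $P$ is integral and CM and that (1--3) hold for some $s\geq1$. Blow up $W_s$ and replace every $M$ by its strict transform $M'$. Pull back the $D_i$, and subtract the exceptional divisor from those with $i\leq s$. We claim that (1--3) now hold for $s-1$.

Nothing changes outside $W_s$. At a point $y\in W_s$ the element $x_{s+1}$ is a unit, so $M|_{W_s}$ is MCM by (2) and Proposition \ref{one.blowup.prop} applies to $M_y$. It gives (1) and (2). By (\ref{one.blowup.prop}.4), the stalks of the $M'$ are again syzygies of the strict transforms of the $F^\alpha$ in MCM resolutions, so (\ref{loci.say}.1) still describes $B(M')$.

For (3), let $y'\in B(M')$ lie over $y\in W_s$. Then $y\in B(M)$ by (\ref{one.blowup.prop}.1). If $x_0\in\fa(M_y)$ then we are done by (\ref{one.blowup.prop}.2). Otherwise take $u$ and $c$ as in (3). The elements $x_1,\dots,x_c$ vanish at $u$, since $M_u$ is not MCM. Hence they vanish at $y$, and so $c\leq s$. By (\ref{one.blowup.prop}.2) we have $x'_1,\dots,x'_c\in\fa(M'_{y'})$. Thus these vanish at $y'$, that is, $y'$ lies in the corresponding linear subspace $\p^{s-c}$ of the fiber $\p^s$ over $y$.

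It remains to see that $y'$ is a specialization of $u$. The ring $\cO_{y,\bar u}$ has dimension $\dim\cO_{y,P}-c$. Its quotient by the $s+1-c$ elements $x_0,x_{c+1},\dots,x_s$ is a quotient of $\cO_{y,W_s}$, so it has dimension $\leq\dim\cO_{y,P}-s-1$. These elements are therefore part of a system of parameters, hence analytically independent \cite[14.5]{Mat}. So the fiber over $y$ of the strict transform of $\bar u$ is all of $\p^{s-c}$. This proves the claim.

We repeat this until $s=0$. Then $D_0\cap D_1=\emptyset$, so $M$ is MCM along $D_0$ by (2). Thus the first alternative in (3) never holds, and no generic point of $B(M)$ lies over $Z$. The strict transform of $X$ is a $Z$-blow-up $Y\to X$, and the strict transform of $F^\alpha$ is $F_Y^\alpha$. By (\ref{loci.say}.1), $\Sigma_m(F_Y^\alpha)=\Sigma_m^Z(F_Y^\alpha)$ for $m<N$. For $m\geq N$ both sides equal $\supp F_Y^\alpha$. \qed

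\section{Optimal models over complete local rings}

We need two elementary computations. In both, $E$ is an effective Cartier divisor on $X$ with support $Z$.

\begin{lem}\label{closure.lem}
Let $I\subset\cO_X$ be an ideal sheaf and $G$ a coherent sheaf without $Z$-torsion. Choose $k\geq1$ such that $\cO(-kE)$ kills the $Z$-torsion of $\cO_X/I$ and of $G/IG$. Let $Y$ be the blow-up of $I+\cO(-kE)$ and $Y^\circ\subset Y$ the open set where this ideal is generated by $\cO(-kE)$. Let $C\subset Y$ be the schematic closure of $V(I)\setminus Z$. Then
\begin{enumerate}
\item $C\subset Y^\circ$ and $I\cO_Y$ is the product of $I_C$ and an invertible ideal,
\item $C\to X$ is a closed embedding, and it identifies $G_Y|_C$ with $G/IG$ modulo its $Z$-torsion.
\end{enumerate}
\end{lem}

Proof. Let $X=\spec R$ and let $f$ be an equation of $kE$. Write $I\cO_Y=I'\cdot(I,f)\cO_Y$. Then $I'$ is the unit ideal outside $Y^\circ=\spec R[I/f]$, and on $Y^\circ$ it is generated by $I/f$. There $G_Y$ is the module $\sum_i(I/f)^iG\subset G[1/f]$, hence $G_Y/I'G_Y=G/(G\cap I'G_Y)$. Set $G^s:=G\cap IG[1/f]$. Then $G\cap I'G_Y\subset G^s$, and equality holds since $fG^s\subset IG$. The same applies to $G=R$, which shows that $I'=I_C$. \qed

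\medskip
Given a second effective Cartier divisor $H$, we call a coherent sheaf $G$ {\it transversal} if it has depth $\geq1$ at the points of $H\cup E$ and depth $\geq2$ at the points of $H\cap E$. Equivalently, $G$ has no associated points on $H\cup E$ and $G|_H$ has no $Z$-torsion. This depends only on the supports of $H$ and $E$.

\begin{lem}\label{transv.lem}
Assume that $\cO_X$ and $G$ are transversal and let $\pi:Y\to X$ be the blow-up of $H\cap E$. Then $d_{G_Y}(y)=d_G(\pi(y))$ for every $y\in Y$. In particular, $\supp G_Y=\pi^{-1}(\supp G)$.
\end{lem}

Proof. We work at a point of $H\cap E$, where the equations $g,f$ of $H,E$ form a regular sequence on $\cO_X$ and on $G$. The charts of $Y$ are given by $g-wf=0$ and by $f-wg=0$. The sequences $f,\,g-wf$ and $g,\,f-wg$ are regular on $G[w]$. So $G[w]/(g-wf)\subset G[1/f]$ and $G[w]/(f-wg)\subset G[1/g]$. These modules have no $Z$-torsion, hence they give $G_Y$. Passing from $G$ to $G[w]$ raises the function $d$ by 1, and dividing by a non-zero-divisor lowers it by 1. \qed

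\begin{prop}\label{complete.prop}
Theorem \ref{optimal.thm} holds if $X$ is quasi-projective over $A$.
\end{prop}

Proof. We may assume that some $F^\alpha$ is nonzero on $U=X\setminus Z$. Let $h$ be the maximum of $\delta$ on $U\cap\bigcup_\alpha\supp F^\alpha$. The finite values of $d_{F^\alpha}$ on $U$ lie between $0$ and $h$. Consider the tuples ${\bf m}\in\{0,\dots,h,\infty\}^p$ other than $(\infty,\dots,\infty)$. In intersections indexed by $\alpha$ we omit the terms with $m_\alpha=\infty$. Call ${\bf m}$ {\it active} if $\bigcap_\alpha\Sigma_{m_\alpha}(F^\alpha)$ meets $U$. We use induction, first on $h$ and then on the number of active tuples.

\medskip
{\it Step 0: Preliminary blow-ups.} For an inactive ${\bf m}$, blow up the sum of the ideals of the closed sets $\Sigma_{m_\alpha}^Z(F^\alpha)$. This is a $Z$-blow-up. It is covered by charts on which an element of one of these ideals generates the sum, and such a chart misses the closure of the corresponding $\Sigma_{m_\alpha}(F^\alpha)\cap U$. So we may assume that
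$$
\textstyle\bigcap_\alpha\Sigma_{m_\alpha}^Z(F^\alpha)=\emptyset\quad\mbox{for every inactive }{\bf m}.
\eqno{(\ref{complete.prop}.1)}
$$
This persists on all further $Z$-blow-ups. We may also assume that $Z$ is the support of an effective Cartier divisor $E$. Its pull-backs to blow-ups are again denoted by $E$.

\medskip
{\it Step 1: Blowing up inside $U$.} Let $(\mu_1,\dots,\mu_p)$ be an active tuple that is minimal for the componentwise order. Set
$$
\textstyle W:=U\cap\bigcap_\alpha\Sigma_{\mu_\alpha}(F^\alpha)\quad\mbox{and}\quad Z_1:=Z\cup W.
$$
This tuple is not active for $(X,Z_1)$. Thus Step 0 and induction give a $Z_1$-blow-up $\pi_1:X_1\to X$ such that the $Z_1$-transforms $F_1^\alpha$ are $Z_1$-optimal and satisfy (\ref{complete.prop}.1) for $Z_1$. Let $I_1$ be the ideal that is blown up and write $I_1\cO_{X_1}=\cO(-D)$. The divisor $D$ lies over $Z_1$. Let $\Lambda$ be the finite set of generic points of all the $\Sigma_m(F_1^\alpha)$. None of them lies over $Z_1$.

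The schemes $X_2,\dots,X_6$ below are successive $Z$-blow-ups of $X_1$. On each $X_i$, we write $F_i^\alpha$ for the transform of $F_1^\alpha$ and $H$ for the schematic closure of $D\setminus E$. We call $X_i$ {\it prepared} if
\begin{itemize}
\item $H$ is a Cartier divisor,
\item $\cO_{X_i}$, the $F_i^\alpha$ and the $\cO_{\bar u}$ for $u\in\Lambda$ are transversal and
\item the $F_i^\alpha|_H$ are $Z$-optimal.
\end{itemize}

\medskip
{\it Claim \ref{complete.prop}.2.} Let $X_i$ be prepared, $a\geq1$ and $E'$ an effective Cartier divisor with the same support as $E$. Then, on the blow-up of $aH\cap E'$, the transform of $F_i^\alpha$ is $Z_1$-optimal at every point $y'$ of its support that lies over $H\cap E$.
\medskip

Proof. Let $y\in X_i$ be the image of $y'$ and write $d$ for $d_{F_i^\alpha}$. Restriction to $H$ lowers $d$ by 1. Since $F_i^\alpha|_H$ is $Z$-optimal, $y$ has a generization $v\in H\setminus E$ with $d(v)=d(y)$. We can view $v$ as a point of $X_1$, so it has a generization $u\in\Lambda$ with $d(u)=d(v)$. By Lemma \ref{transv.lem}, applied to $\cO_{\bar u}$ and to $F_i^\alpha$, the point $y'$ is a specialization of $u$ with the same value of $d$. \qed

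\medskip
{\it Step 2: Finding a prepared model.} The divisor $D$ contains no associated point of $F_1^\alpha$, hence $\delta\leq h-1$ on the support of $F_1^\alpha|_D$. By induction there is a $Z$-blow-up $X_2\to X_1$ on which the transforms of the $F_1^\alpha|_D$ are $Z$-optimal. Let $X_3\to X_2$ be the blow-up given by Lemma \ref{closure.lem} for the ideal of the pull-back of $D$ and $k\gg0$. That lemma, applied to the $F_2^\alpha$ and the $\cO_{\bar u}$, shows that $X_3$ is prepared.

\medskip
{\it Step 3: Restoring optimality.} Let $X_4\to X_3$ be the blow-up of $H\cap E$. Lemma \ref{closure.lem} applies with $k=1$. It shows that $H$ and the restrictions of our sheaves to $H$ do not change, so $X_4$ is prepared. The open set $X_4^\circ$ contains $H$ and $X_4\setminus E$. On it, the equation of $E$ divides the pull-back of the equation of $H\subset X_3$. So every point of $X_4^\circ\cap E$ lies over $H\cap E$. By (\ref{complete.prop}.2), the $F_4^\alpha$ are $Z_1$-optimal on $X_4^\circ$.

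By (\ref{complete.prop}.1) for $Z_1$, every tuple that is active for $(X_4,X_4\setminus X_4^\circ)$ is therefore active for $(X,Z_1)$. So induction applies to this pair. We get a blow-up $X_5\to X_4$, with center outside $X_4^\circ$, on which the transforms are $(X_4\setminus X_4^\circ)$-optimal. They are then $Z_1$-optimal. In particular they have no $Z$-torsion, so they are the $F_5^\alpha$. Nothing has changed near $H$, thus $X_5$ is prepared.

\medskip
{\it Step 4: Contracting back.} The scheme $X_5$ is the blow-up of an ideal $J\subset\cO_{X_1}$ that is trivial outside $E$. For $b\gg0$ we have $\pi_{1*}\cO(-bD)=I_1^b$, and the ideal $K:=\pi_{1*}\bigl(J(-bD)\bigr)\subset I_1^b$ generates $J(-bD)$. Hence $X_5\to X$ is the blow-up of $I:=I_1K$ \cite[Tag 080A]{SP}, and $I=I_1^{a}$ over $U$, where $a=b+1$. Since $H$ is Cartier on $X_5$, we can write
$$
I\cO_{X_5}=\cO(-aH-V)
$$
where $V$ is a Cartier divisor supported on $E$. For $k\gg0$ the divisor $E':=kE-V$ is effective and has the same support as $E$. Let $X_6\to X_5$ be the blow-up of $aH\cap E'$. The $F_6^\alpha$ are $Z_1$-optimal by Step 3 and (\ref{complete.prop}.2).

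Now let $Y\to X$ be the blow-up of $I+\cO(-kE)$. This is a $Z$-blow-up. On $X_5$ this ideal becomes $\cO(-V)\cdot\bigl(\cO(-aH)+\cO(-E')\bigr)$. Thus $X_6\to X$ is the blow-up of the product $I\cdot\bigl(I+\cO(-kE)\bigr)$, and so $X_6$ is also the blow-up of $I\cO_Y$ on $Y$. Let $\bar W$ be the closure of $W$ in $Y$. Since $V(I)\cap U\subset W$ and $k\gg0$, (\ref{closure.lem}.1) shows that $X_6\to Y$ is an isomorphism over $Y\setminus\bar W$. There the preimages of $Z$ and $Z_1$ agree, so $F_6^\alpha=F_Y^\alpha$. We conclude that
$$
\Sigma_m(F_Y^\alpha)\subset\Sigma_m^Z(F_Y^\alpha)\cup\bar W\quad\mbox{for all }m,\alpha.
$$

It is enough to consider $m\leq h$, since $\Sigma_h(F_Y^\alpha)=\supp F_Y^\alpha$. If $m\geq\mu_\alpha$ then $\bar W\subset\Sigma_m^Z(F_Y^\alpha)$. If $m<\mu_\alpha$ then replacing $\mu_\alpha$ by $m$ gives an inactive tuple, so $\bar W$ is disjoint from $\Sigma_m^Z(F_Y^\alpha)$ by (\ref{complete.prop}.1). Thus $\Sigma_m(F_Y^\alpha)\setminus\Sigma_m^Z(F_Y^\alpha)$ is either empty or equal to $\Sigma_m(F_Y^\alpha)\cap\bar W$. In both cases it is closed, and Proposition \ref{tower.prop}, applied to $Y$, completes the proof. \qed

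\medskip
An optimal extension of an $S_n$ sheaf can fail to be $S_n$ where components of different dimensions meet. A finite modification corrects this.

\begin{prop}\label{Sn.prop}
Let $X$ be quasi-projective over $A$, $Z\subset X$ closed and $2\leq n\leq\infty$. Let $F$ be a coherent sheaf that is $S_{n-1}$ on $U=X\setminus Z$. Then $F$ has a $Z$-model $(Y,G)$ such that $\depth_yG\geq\min\{n,\dim G_y\}$ for every $y$ over $Z$. If $F=\cO_X$ then we can take $G=F_Y$.
\end{prop}

Proof. We may assume that $Z$ is the support of an effective Cartier divisor $E$ and that $F$ has no $Z$-torsion. Then $F$ has no embedded points. Let $F^a$ be the image of $F$ in the sum of its stalks at those generic points of $\supp F$ where $\delta=a$. Let $T$ and $T^a$ be the schematic supports of $F$ and $F^a$. The inclusions $F\subset\bigoplus_aF^a$ and $\cO_T\subset\prod_a\cO_{T^a}$ are equalities outside the pairwise intersections of the $T^a$. Forming the $F^a$ commutes with transforms, so by Proposition \ref{complete.prop} we may assume that every $F^a$ is $Z$-optimal.

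Let $v\in U$ lie on at least two of the $T^a$. Their dimensions at $v$ are different, so $\depth_vF<\dim F_v$. Since $F$ is $S_{n-1}$ at $v$, we get that $n<\infty$ and
$$
n-1\leq\depth_vF\leq\dim\cO_{v,T^a}\quad\mbox{whenever }v\in T^a.
\eqno{(\ref{Sn.prop}.1)}
$$
If $n\geq3$, then $F$ has depth $\geq2$ and $\bigoplus F^a$ has depth $\geq1$ at such a $v$, so $v$ is not an associated point of the quotient. Hence $F=\bigoplus F^a$ over $U$ in this case. It follows that each $F^a$ is $S_{n-1}$ over $U$; for $n=2$ this is clear. Optimality now gives
$$
\depth_yF^a\geq\min\{n,\dim\cO_{y,T^a}\}\quad\mbox{for }y\in T^a\cap Z.
\eqno{(\ref{Sn.prop}.2)}
$$

Let $\cB\subset\prod\cO_{T^a}$ and $G\subset\bigoplus F^a$ consist of those sections whose restriction to $U$ lies in $\cO_T$, respectively in $F$. Then $\cB$ is a finite $\cO_T$-algebra and $G$ is a $\cB$-module. For $c\gg0$ the sheaf $\cB(-cE)$ is an ideal of $\cO_T$. Its $i$th power is $\cB(-icE)$, so its blow-up is $\spec\cB$. Let $Y\to X$ be the blow-up of the subscheme that it defines. The strict transform of $T$ is then $\spec\cB$. We view the $T^a$ as closed subschemes of $\spec\cB\subset Y$, and the $F^a$ and $G$ as sheaves on $Y$. Thus $(Y,G)$ is a $Z$-model, and $G=\cB=F_Y$ if $F$ is a structure sheaf.

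Let $y\in\spec\cB$ lie over $Z$. If $y$ is on a single $T^a$, then $G=F^a$ near $y$ and we are done by (\ref{Sn.prop}.2). Assume that $y$ is on several of them. Then each $T^a\ni y$ meets another one at a generization $v\in U$ of $y$. Indeed, otherwise the idempotent of the factor $\cO_{T^a}$ would be a section of $\cB$ over $U$ near $y$. Since $(\prod\cO_{T^a})/\cB$ has no $Z$-torsion, it would be a nontrivial idempotent of the local ring $\cB_y$. Thus $\dim\cO_{y,T^a}\geq n$ by (\ref{Sn.prop}.1), and $\bigoplus F^a$ has depth $\geq n$ at $y$ by (\ref{Sn.prop}.2). If $n\geq3$ then $G=\bigoplus F^a$. If $n=2$ then $(\bigoplus F^a)/G$ has depth $\geq1$ at $y$, hence $\depth_yG\geq2$. \qed

\section{Proofs of Theorems \ref{local.thm}, \ref{global.thm} and \ref{optimal.thm}}

In this section $X$ is an arbitrary Noetherian scheme. For $\pi:Y\to X$ of finite type and $y\in Y$, let $t(y)$ be the transcendence degree of $k(y)$ over $k(\pi(y))$. We use freely that depth and dimension are additive for flat local homomorphisms \cite[IV.6.1.2, 6.3.1]{EGA}.

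\begin{say}[Generic depth]\label{generic.say}
Let $G$ be a coherent sheaf on $Y$, $y\in\supp G$ and $W$ the closure of $\pi(y)$. For $v$ in a dense open subset of $\bar y$, we have $\depth_vG=\depth_yG+\depth\cO_{v,\bar y}$, and the same holds for dimensions \cite[IV.6.10.6]{EGA}. On a smaller dense open subset, $\bar y\to W$ is flat with CM fibers of pure dimension $t(y)$. There
$$
\begin{array}{rcl}
\depth_vG&=&\depth_yG+\depth\cO_{\pi(v),W}+t(y)-t(v),\\
\dim G_v&=&\dim G_y+\dim\cO_{\pi(v),W}+t(y)-t(v),
\end{array}
\eqno{(\ref{generic.say}.1)}
$$
and $t(y)-t(v)\geq0$.
\end{say}

\begin{say}[Completion]\label{completion.say}
Fix $x\in X$. Set $\hat X:=\spec\hat\cO_{x,X}$ and $\hat Y:=Y\times_X\hat X$, and let $\hat G$ be the pull-back of $G$. The closed fiber of $\hat Y$ is $Y_x=\pi^{-1}(x)$, and at its points $Y$ and $\hat Y$ have the same completed local rings. All other points of $\hat Y$ lie over proper generizations of $x$.

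The fiber of $\hat Y\to Y$ over $y$ is obtained from a formal fiber of $\cO_{x,X}$ by the finitely generated field extension $k(y)/k(\pi(y))$. So it is flat over this formal fiber, with CM fibers. In particular, it is $S_k$ if the formal fiber is. At a point $u$ these CM fibers have dimension $t(y)-t(u)$, where $t(u)$ refers to $\hat Y\to\hat X$. Hence
$$
\depth_u\hat G+t(u)\geq\depth_yG+t(y).
\eqno{(\ref{completion.say}.1)}
$$

{\it Claim \ref{completion.say}.2.} Every $Y_x$-model $(\hat Y',\hat G')$ of $\hat G$ is the base change of a $\pi^{-1}(\bar x)$-model $(Y',G')$ of $G$. If $\hat G'$ is the transform of $\hat G$ then we can take $G'=G_{Y'}$.
\medskip

Proof. The center of $\hat Y'\to\hat Y$ is a closed subscheme of $Y\times_X\spec(\cO_{x,X}/m_x^k)$ for some $k$. Let $Y'$ be the blow-up of its schematic closure in $Y$. Blow-ups and transforms commute with flat base change. The possible sheaves $G'$ correspond, by $G'\mapsto G'/G_{Y'}$, to the coherent subsheaves of the first local cohomology sheaf of $G_{Y'}$ with supports over $\bar x$, and similarly for $\hat G'$. After localizing at $x$, this local cohomology sheaf is $m_x$-power torsion, so completion does not change it. Finally, a coherent subsheaf of the localization extends to a coherent subsheaf on $Y'$. \qed
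\end{say}

\begin{say}[Noetherian induction]\label{induction.say}
In each of the next three proofs, certain points of a $Z$-model are called {\it bad}. They lie over $Z$, and whether $y$ is bad depends only on the localization at $y$. We verify two properties.
\begin{enumerate}
\item If $y$ is not bad, then a dense open subset of $\bar y$ contains no bad points.
\item Let $x\in Z$ and assume that no bad point lies over a proper generization of $x$. Then, after a further modification over $\bar x$, no bad point lies over $x$.
\end{enumerate}
These imply that some model has no bad points. Indeed, let $B\subset Z$ be the image of the closure of the set of bad points. By (1), the generic points of this closure are bad, so every generic point of $B$ is the image of a bad point. Apply (2) to a generic point $x\in B$. The new set $B'$ is contained in $B$. If it contained $x$, then $x$ would be a generic point of $B'$, hence the image of a bad point. So $B'\subsetneq B$, and the process stops.
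\end{say}

\begin{say}[Proof of Theorem \ref{local.thm}]
Assume (\ref{local.thm}.4). On a $Z$-blow-up $Y$ set $G:=F_Y$, and call a point $y$ over $Z$ bad if $\depth_yG+t(y)<n$. Then (\ref{induction.say}.1) follows from (\ref{generic.say}.1). In the situation of (\ref{induction.say}.2), we have $d_{\hat G}\geq n$ on $\hat Y\setminus Y_x$. This holds by (\ref{local.thm}.4) at the points over $U$ and by (\ref{completion.say}.1) at the points over $Z$. By Proposition \ref{complete.prop}, the transform of $\hat G$ is $Y_x$-optimal on some $Y_x$-blow-up. Then $d\geq n$ also holds on the closed fiber, where $\delta=t$. By (\ref{completion.say}.2) this proves (\ref{induction.say}.2), hence (\ref{local.thm}.1).

It is clear that (\ref{local.thm}.1) implies (\ref{local.thm}.2). Assume (\ref{local.thm}.2) and view a point $u\in\hat X$ over $U$ as a point of $\hat Y$. By properness it specializes to a closed point $y\in Y_x$. Then $n\leq d_{\hat G}(y)\leq d_{\hat G}(u)$, which is (\ref{local.thm}.4).

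Condition (\ref{local.thm}.3) says that $\cH^i_Z(F)$ is coherent for $i<n$. By Faltings' local-global principle (\cite{Fal81} or \cite[9.6.1]{BS}), this holds iff, for every $x\in Z$, the stalks $\cH^i_Z(F)_x$ are finite for $i<n$. For a given $x$ this can be checked on $\hat X$. By Grothendieck's finiteness theorem for quotients of regular rings (\cite[VIII.2.3]{SGA2} or \cite[9.5.2]{BS}), it is equivalent to the inequalities
$$
\depth_u\hat F_x+\codim(z,u)\geq n,
$$
where $u\in\hat X$ lies over $U$ and $z$ is a specialization of $u$ over $Z$. For the closed point $z$ these are (\ref{local.thm}.4). Conversely, assume (\ref{local.thm}.4) and use induction on $\dim\cO_{x,X}$. A non-closed $z$ lies over a proper generization of $x$, where the stalks are finite. By flat base change they are finite at $z$, and Grothendieck's theorem for $\cO_{z,\hat X}$ gives the inequality for $z$. \qed
\end{say}

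\begin{say}[Proof of Theorem \ref{optimal.thm}]
Call $y\in Y$ bad if, for some $\alpha$, the sheaf $G=F_Y^\alpha$ is nonzero and not $Z$-optimal at $y$. Let $G$ be $Z$-optimal at $y$, with $u$ as in Definition \ref{optimal.defn}. Apply (\ref{generic.say}.1) to $G$ and to $\cO_{\bar u}$. Since a dense open subset of $W$ is CM, we get that
$$
\depth_vG-\depth_yG=\codim(v,u)-\codim(y,u)
$$
for $v$ in a dense open subset of $\bar y$. This proves (\ref{induction.say}.1).

For (\ref{induction.say}.2), by Proposition \ref{complete.prop} and (\ref{completion.say}.2) we may assume that each $\hat G$ is $Y_x$-optimal. So a point $y\in Y_x\cap\supp G$ has a generization $u\in\hat Y\setminus Y_x$ with $\depth_yG=\depth_u\hat G+\codim(y,u)$. Let $v\in Y$ be the image of $u$, and $\hat v$ a generic point of the fiber over $v$ that specializes to $u$. This fiber is CM, so $\depth_u\hat G=\depth_vG+\codim(u,\hat v)$. Hence
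$$
\depth_yG=\depth_vG+\codim(y,\hat v).
$$
The local rings of $\bar v$ and of $\bar v\times_X\hat X$ at $y$ have the same completion. It is equidimensional since $Y$ is universally catenary, hence so are both local rings \cite[31.5, 31.7]{Mat}. Thus $\codim(y,\hat v)=\codim(y,v)$. The point $v$ lies over a proper generization of $x$, so $G$ is $Z$-optimal at $v$. Since $Y$ is catenary, $G$ is also $Z$-optimal at $y$. \qed
\end{say}

\begin{say}[Proof of Theorem \ref{global.thm}]
Assume (\ref{global.thm}.4) and call $y$ bad if $\depth_yG<\min\{n,\dim G_y\}$. Then (\ref{induction.say}.1) follows from (\ref{generic.say}.1) and (\ref{global.thm}.4.a). For $(Y,G)=(X,F)$ it shows that the closure of the set of bad points consists of the specializations of bad points. This is the set $Z$ of (\ref{global.thm}.1), which is thus closed.

In the situation of (\ref{induction.say}.2), $G$ is $S_n$ over the proper generizations of $x$, and the fibers of $\hat Y\to Y$ are $S_{n-1}$ by (\ref{global.thm}.4.b). So $\hat G$ is $S_{n-1}$ outside $Y_x$. Now Proposition \ref{Sn.prop} and (\ref{completion.say}.2) give (\ref{induction.say}.2), which proves (\ref{global.thm}.1). For (\ref{global.thm}.2) we may assume that $W=X$. Take $F=\cO_X$ and start the induction with the blow-up of $Z$. By the last assertions of Proposition \ref{Sn.prop} and of (\ref{completion.say}.2), we then have $G=F_Y=\cO_Y$ at every step.

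Clearly (\ref{global.thm}.2) implies (\ref{global.thm}.3). So does (\ref{global.thm}.1), applied to $F=\cO_W$: since $G$ has no $Z$-torsion, it is a sheaf on the closure of $W\setminus Z$ in $Y$.

Finally assume (\ref{global.thm}.3). A coherent sheaf on an integral scheme is generically free, which gives (\ref{global.thm}.4.a). For (\ref{global.thm}.4.b), by Noetherian induction we may assume that $X$ is integral and that the formal fibers over the non-generic points of $X$ are $S_{n-1}$. Let $Y\to X$ be proper and birational, with $Y$ integral, and $G$ an $S_n$ sheaf with support $Y$. Suppose that the generic formal fiber of $\cO_{x,X}$ violates $S_{n-1}$ at a point $u$. We view $u$ as a point of $\hat Y$. The module $\hat G_u$ is free and nonzero, so
$$
\depth_u\hat G<\min\{n-1,\dim\hat G_u\}.
$$
The point $x$ is not generic, so we can pick $0\neq f\in m_x$. The set $\bar u\cap(f=0)\subset\hat Y$ is not empty, by properness. Let $u'$ be one of its generic points. Then $\codim(u',u)=1$, and (\ref{model.defn}.1) gives
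$$
\depth_{u'}\hat G<\min\{n,\dim\hat G_{u'}\}.
$$
On the other hand, the image $y\in Y$ of $u'$ lies over a non-generic point of $X$. So $\dim G_y\geq1$ and the fiber of $\hat Y\to Y$ over $y$ is $S_{n-1}$. If its local ring at $u'$ has dimension $r$, then
$$
\depth_{u'}\hat G\geq\min\{n,\dim G_y\}+\min\{n-1,r\}\geq\min\{n,\dim G_y+r\}.
$$
Since $\dim\hat G_{u'}=\dim G_y+r$, this is a contradiction. \qed
\end{say}

\end{document}
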